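# Which Risk-Conscious Agents Can Be Persuaded Efficiently?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender facing an expected utility maximizer can restrict attention to action recommendations and optimize them by linear programming. This fails for a *risk-conscious* receiver, whose utility is nonlinear in her belief. We determine for which preferences it can be repaired. Among all continuous preferences over lotteries, the dividing line is *mixture aversion*: the receiver never strictly prefers a mixture of two lotteries to both. For a mixture-averse receiver and any tolerance $\varepsilon$, a constant number of signals per action suffices, and a near-optimal scheme can be implemented in polynomial time from samples of the prior. For every other continuous preference there is a fixed tolerance at which exponentially many signals and samples are needed, and at which it is NP-hard to tell full persuasion from none. This difficulty disappears if the receiver can randomize. We also classify exact persuasion. A semialgebraic preference admits a bounded number of signals per action if and only if it is mixture-averse and polyhedral. Such preferences lead to a linear program, and all others without thick indifference classes lead to an NP-hard problem.

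## 1. Introduction

Much of information design rests on two facts about a receiver who maximizes expected utility. It is enough to tell her which action to take (Kamenica and Gentzkow 2011, Bergemann and Morris 2016). Moreover, the best recommendations solve a linear program, which can be approximated from samples even when the states are too many to list (Dughmi and Xu 2016).

Anunrojwong, Iyer, and Lingenbrink (2022), hereafter AIL, study *risk-conscious* receivers, for whom the first fact fails. They formulate the sender's problem over the convex hulls of the receiver's best-response regions, show that one signal per state and action suffices, and solve a two-action case. They observe that the complexity of their program depends on whether these convex hulls can be described efficiently, and they leave open when this is so.

We address this question by fixing the receiver's preference and letting the persuasion instance vary. For each preference we ask how many signals, how many samples, and how much computation the sender needs.

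### 1.1 Motivation for Mixture Aversion

The answer turns on a classical property. A preference is *mixture-averse*, or quasiconvex in probabilities, if a mixture of two lotteries is never strictly better than both. Preferences induced by a later decision have this property (Kreps and Porteus 1979, Machina 1984), and it is the key condition in Green's (1987) analysis of agents who can be led to bet against themselves. Experimental subjects often violate it (Agranov and Ortoleva 2017). It is different from caution: a mean-standard deviation receiver is mixture-averse, whereas a maximin receiver generally is not.

### 1.2 Challenges

Pooling signals changes the lotteries of all actions at once. The recommended action may become worse, and any of the other actions may become better. The second effect is the more serious one.

**Example 1.** There are two prizes, and a maximin receiver values a lottery $(y,1-y)$ at $\min\{y,1-y\}$. The state consists of $N$ fair bits. The sender wants her to take an action that always yields $(1/4,3/4)$. For each $i$, another action yields the first prize if bit $i$ is one and the second prize otherwise.

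The receiver complies only if she can guess every bit with error at most $1/4$. Full disclosure achieves this. But each successful signal must carry more than $0.18N$ bits, so persuading her with probability one takes at least $2^{0.18N}$ signals. ∎

We show that every violation of mixture aversion, however slight, produces such an example.

### 1.3 Main Contributions

Table 1 summarizes the results for instances with $m$ actions. The last two columns cover all continuous preferences (Theorems 1 and 2). The two columns on exact persuasion concern semialgebraic preferences on a finite set of prizes (Theorem 4).

**Table 1.** The classification. The entry marked † assumes no thick indifference classes.

| Preference | Exact: signals per action | Exact: optimization | Fixed small tolerance: signals per action | Fixed small tolerance: samples |
|---|---|---|---|---|
| Expected utility | 1 | polynomial | 1 | polynomial |
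| Mixture-averse, polyhedral | bounded | polynomial | bounded | polynomial |
| Other mixture-averse | unbounded | NP-hard | bounded | polynomial |
| Not mixture-averse | $2^{\Omega(m)}$ | NP-hard† | $2^{\Theta(m)}$ | $2^{\Omega(m)}$ |

The lower bounds hold for *each* preference in the relevant class. Theorem 3 identifies the source of the exponential bounds: if the receiver can randomize, every continuous preference is tractable at every fixed tolerance.

### 1.4 Literature Review

The closest work after AIL is Chen (2026). That paper solves the problem for conditional value-at-risk, and for any utility given as a listed maximum of affine functions, by attaching the active affine piece to each recommendation. It proves NP-hardness when the utility is a succinctly described part of the input. It also gives a quasi-polynomial approximation scheme for listed states, whose signals fix the statistics of every action. Our Theorem 4(a) extends Chen's linear program. Our approximate signals fix only the lottery of the recommended action, and our hardness results hold for a fixed preference on as few as two or three prizes.

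Failures of the revelation principle have also been studied for aligned psychological preferences (Lipnowski and Mathevet 2018), prospect theory (Phade and Anantharam 2018, 2021), and approximate best responses (Yang and Zhang 2024). To our knowledge, no earlier work classifies preferences by the cost of this failure.

We borrow several techniques. Hiding the realized state among samples is due to Dughmi and Xu (2016). Encoding Boolean variables by an excluded interval appears in the classification of semialgebraic constraints by Bodirsky, Jonsson, and von Oertzen (2012). Encoding many Boolean variables by one parabola is due to Pardalos and Vavasis (1991) and Matsui (1996), and we use a version of Matsui's construction. In persuasion, the posteriors must also average to a prior that does not reveal the solution. We arrange this by secret sharing, as in zero-knowledge proofs (Ishai et al. 2007). Rubinstein (2015) also uses random masks in a reduction for signaling.

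## 2. Model

### 2.1 Setup

Let $Z$ be a compact metric space of prizes, and give $\Delta(Z)$ the weak topology. The receiver's preference is represented by a continuous function $V:\Delta(Z)\to\mathbb R$. We regard $V$ as fixed, so constants may depend on it.

An *instance* consists of a finite state space $\Omega$, a full-support prior $\mu^*$, a set $A$ of $m$ actions, lotteries $F(\omega,a)\in\Delta(Z)$, and sender payoffs $v(\omega,a)\in[0,1]$. At belief $\mu$, action $a$ yields the lottery
$$F_\mu(a)=\sum_\omega\mu(\omega)F(\omega,a),$$
and the receiver's utility is $\rho(\mu,a)=V(F_\mu(a))$. Action $a$ is *$\varepsilon$-optimal* at $\mu$ if $\rho(\mu,a)\ge\rho(\mu,b)-\varepsilon$ for all $b\in A$.

**Definition 1.** $V$ is *mixture-averse* if $V(\lambda p+(1-\lambda)q)\le\max\{V(p),V(q)\}$ for all $p,q\in\Delta(Z)$ and $\lambda\in[0,1]$.

### 2.2 Signaling Schemes

A *scheme* is a joint distribution $\pi$ of the state and a signal $s$, with marginal $\mu^*$ on $\Omega$, together with a recommended action $a(s)$ for each signal. Its payoff is $\mathbf E_\pi[v(\omega,a(s))]$. It is *$\varepsilon$-obedient* if each recommendation is $\varepsilon$-optimal at the posterior $\mu_s$, and *obedient* if this holds with $\varepsilon=0$.

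Let $\mathrm{OPT}$ be the optimal payoff of an obedient scheme. An *$\varepsilon$-solution* is an $\varepsilon$-obedient scheme with payoff at least $\mathrm{OPT}-\varepsilon$.

Our lower bounds use *target instances*, in which $v(\omega,a)=\mathbf 1\{a=a^*\}$ for some action $a^*$. Such an instance is *fully persuadable* if $\mathrm{OPT}=1$. It is *$\varepsilon$-blocked* if $a^*$ is $\varepsilon$-optimal at no belief in $\Delta(\Omega)$.

### 2.3 Access to the Instance

In computational statements, $Z$ is finite or a unit cube, and lotteries are finitely supported with rational data. The *record* of a state $\omega$ is the list $(F(\omega,a),v(\omega,a))_{a\in A}$.

In the *listed model*, the prior and all records are the input. In the *sampling model* of Dughmi and Xu (2016), an algorithm receives the record of the realized state and may draw records of independent states from the prior. It outputs a signal and a recommendation. Averaging over its samples and coins gives the scheme that it *implements*.

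## 3. An Approximate Revelation Principle

We first note that the classical principle holds only in the classical case. Proofs for this section are in Appendix A.

**Proposition 1.** *One signal per action attains $\mathrm{OPT}$ in every instance if and only if the preference has an affine representation.*

### 3.1 Mixture-Averse Receivers

**Theorem 1.** *Let $V$ be mixture-averse and let $\varepsilon>0$.*

*(a) There is a number $K=K(V,\varepsilon)$ such that, in every instance, every obedient scheme can be pooled into an $\varepsilon$-obedient scheme with at most $K$ signals per action and the same joint distribution of state and action.*

*(b) In the sampling model, an $\varepsilon$-solution can be implemented in time polynomial in $m$ and the length of a record.*

*Suppose also that $V$ is a Hölder function of finitely many moments (or prize probabilities, if $Z$ is finite), and can be evaluated to accuracy $\varepsilon$ in time polynomial in $1/\varepsilon$. Then $K$ and the running time are polynomial in $1/\varepsilon$.*

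The signals have a simple form: "take action $a$, and its lottery will be approximately $q$." They say nothing more about the other actions than that none is much better than $q$. Mixture aversion ensures that this statement survives pooling.

### 3.2 All Other Receivers

**Theorem 2.** *Let $V$ not be mixture-averse. There is an $\varepsilon>0$, depending only on $V$, for which the following hold.*

*(a) For every $m\ge2$ there is a fully persuadable instance with $m$ actions in which every $\varepsilon$-obedient scheme with $k$ signals has payoff at most $k\,2^{-(m-1)/2}$.*

*(b) Distinguishing fully persuadable from $\varepsilon$-blocked instances with constant advantage requires $2^{\Omega(m)}$ samples. So does implementing $\varepsilon$-solutions.*

*(c) It is NP-hard to distinguish fully persuadable from $\varepsilon$-blocked instances when the prior is uniform on a Boolean cube and records are computed by a given circuit. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm implements $\varepsilon$-solutions for these instances.*

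Parts (a) and (b) are unconditional. The order of the exponent in (a) is tight, since approximating all $m$ lotteries takes $2^{O(m)}$ signals. The hard instances have exponentially many states, which is unavoidable in (a) by the bound of AIL.

For the proof, a violation of mixture aversion gives a segment of lotteries whose middle is better than its ends. An alternative action whose lottery moves along this segment can be deterred only by keeping the belief away from the middle. Each such action therefore forces the sender to commit to one of two sides.

### 3.3 Receivers Who Can Randomize

Suppose now that the receiver can choose a mixed action $\sigma\in\Delta(A)$ and values it at $V(\sum_a\sigma_aF_\mu(a))$. Signals recommend mixed actions, and obedience and $\mathrm{OPT}$ are defined against all mixed deviations.

**Theorem 3.** *For every continuous $V$ and every $\varepsilon>0$, an $\varepsilon$-solution for a receiver who can randomize can be implemented in the sampling model with polynomially many signals and in polynomial time. If $Z$ is finite, $O_\varepsilon(m^{|Z|+2})$ signals suffice.*

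Thus the exponential bounds of Theorem 2 arise precisely when the receiver would sometimes like to randomize but cannot.

## 4. Exact Persuasion

In this section $Z$ is finite and $V$ is *semialgebraic*: its graph is defined by finitely many polynomial inequalities with rational coefficients. Let
$$R=\{(p,q)\in\Delta(Z)^2:V(p)\ge V(q)\}.$$
We call $V$ *polyhedral* if $R$ is a finite union of polytopes. An indifference class is *thick* if it has nonempty interior. Preferences that strictly increase under first-order stochastic dominance have no thick classes.

**Theorem 4.** *Let $V$ be continuous and semialgebraic.*

*(a) If $V$ is mixture-averse and polyhedral, there is a constant $K$ such that $K$ signals per action attain $\mathrm{OPT}$ in every instance. An optimal obedient scheme can be computed in polynomial time in the listed model.*

*(b) If $V$ is mixture-averse and not polyhedral, then for every $n$ there is a fully persuadable instance with two actions and $n$ states in which every obedient scheme with $k$ signals has payoff at most $2k/n$. Moreover, it is NP-hard to distinguish fully persuadable from $0$-blocked instances in the listed model.*

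*(c) The same problem is NP-hard if $V$ is not mixture-averse and has no thick indifference class.*

Together with Theorem 2(a), this shows that a bounded number of signals per action suffices exactly in case (a). In case (b), the bound of $|\Omega|$ signals per action in AIL is of the right order, even for a constant fraction of the optimum.

The proof, in Appendix B, exploits the symmetry of indifference. If a mixture-averse preference is not polyhedral, the surface $V(p)=V(q)$ is curved somewhere. Exchanging $p$ and $q$ reverses the direction of the curvature. Hence $R$ somewhere resembles the nonconvex side of a parabola, and a small piece of parabola suffices for hardness.

We do not classify the listed model for preferences that both violate mixture aversion and have thick classes. Theorem 2 still applies to them.

## 5. Broader Applicability

The pooling in Theorem 1(a) preserves the joint distribution of state and action. It therefore also applies when the prior is the stationary distribution generated by the receivers' own actions, as in models of queues.

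It also applies to finite games with private signals and mixture-averse players. Start from an equilibrium in pure strategies. For player $i$, treat the state and the other players' actions as the unknown, and pool her signals. This leaves the joint distribution of the state, all actions, and the other players' signals unchanged, so we may treat the players in turn. We obtain an $\varepsilon$-equilibrium with the same outcome and a bounded number of signals per action for each player.

## 6. Application: Standard Models of Risk

We apply the classification to the continuous preferences that motivate AIL. Value-at-risk is discontinuous and is not covered.

**Conditional value-at-risk.** In its tail-average form, $V(p)=\max_c\{c-\mathbf E_p(c-z)^+/\alpha\}$ (Rockafellar and Uryasev 2000). On a finite prize set this is a maximum of finitely many affine functions, so Theorem 4(a) applies, in agreement with Chen (2026).

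**Mean-standard deviation.** For $\beta>0$, the function $V(p)=\mathbf E_p z-\beta\sqrt{\mathrm{Var}_p z}$ is convex, and it is a Hölder function of two moments. Theorem 1 gives a fully polynomial approximation scheme. In the plane of the two moments, its indifference curves are parabolic arcs. Hence, for every rational $\beta>0$, exact persuasion is NP-hard already with prizes $\{0,1,2\}$. The linear program that AIL obtain for two actions thus has no polynomial counterpart for many actions, unless $\mathrm P=\mathrm{NP}$.

**Maximin.** The preference in Example 1 is not mixture-averse. Theorem 2 and Theorem 4(c) both apply.

**Cumulative prospect theory.** For three nonnegative prizes, the utility is $c_1w(G_1)+c_2w(G_2)$ up to a constant. Here $c_1,c_2>0$, $w$ is the increasing weighting function, and $G_1\ge G_2$ are tail probabilities. If $w$ is convex, the preference is mixture-averse.

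Suppose instead that $w$ is strictly concave on some interval, as the inverse-S function of Tversky and Kahneman (1992) is. Take two distinct indifferent lotteries with tail probabilities in that interval. Their midpoint is strictly better than both, so Theorem 2 applies.

## Appendix A. Proofs from Section 3

### A.1 Proof of Proposition 1

Sufficiency is the usual revelation principle. For necessity, take $(p_1,q_1)$ and $(p_2,q_2)$ with $V(p_i)\ge V(q_i)$. Consider two equally likely states, where in state $i$ the target action yields $p_i$ and the only other action yields $q_i$. Full disclosure has payoff one. With one signal per action, payoff one requires $V(\frac{p_1+p_2}2)\ge V(\frac{q_1+q_2}2)$.

Consequently $V(p)=V(q)$ implies $V(\frac{p+r}2)=V(\frac{q+r}2)$ for all $r$. By Herstein and Milnor (1953), a complete, transitive, continuous preference on a convex set with this property has an affine representation. ∎

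### A.2 Proof of Theorems 1 and 3

Fix $\varepsilon\in(0,1)$ and put $\theta=\varepsilon/8$. The compact set $\{(p,q):|V(p)-V(q)|\ge\theta\}$ is covered by the open sets $\{|\mathbf E_p\psi-\mathbf E_q\psi|>1/j\}$, where $\psi:Z\to[0,1]$ is continuous and $j\ge1$. A finite subcover gives functions $\psi_1,\dots,\psi_d$ and $\delta\in(0,\varepsilon/4]$ such that
$$\|p-q\|:=\max_r|\mathbf E_p\psi_r-\mathbf E_q\psi_r|\le3\delta\quad\Longrightarrow\quad|V(p)-V(q)|\le\theta.\tag{1}$$
We may use the prize indicators if $Z$ is finite, and monomials if $Z$ is a cube. Let $Q\subset\Delta(Z)$ be a finite $\delta$-net for this seminorm, with rational data in these two cases.

A *template* is a triple $\tau=(\sigma,q,D)$, where $\sigma\in\Delta(A)$, $q\in Q$, and $D\subseteq Q$ is a nonempty set with
$$V\le V(q)+6\theta\quad\text{on }\operatorname{conv}D.$$
Extending $F_\mu$ and $v$ linearly to mixed actions, define the convex set
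$$B_\tau(r)=\{\mu:\ \|F_\mu(\sigma)-q\|\le r,\ \ \operatorname{dist}(F_\mu(b),\operatorname{conv}D)\le r\ \text{ for all }b\in A\}.$$

**Lemma 1.** *At every $\mu\in B_\tau(3\delta)$, the action $\sigma$ is $\varepsilon$-optimal, even against mixed deviations.*

*Proof.* The lottery of any mixed action is within $3\delta$ of $\operatorname{conv}D$. By (1), its value is at most $V(q)+7\theta\le V(F_\mu(\sigma))+8\theta$. ∎

Call a list $\mathcal T$ of templates a *cover* if, for every belief $\mu$ and best response $\sigma^*$ at $\mu$, some $\tau=(\sigma,q,D)\in\mathcal T$ satisfies
$$\mu\in B_\tau(2\delta)\quad\text{and}\quad\mathbf E_\mu v(\omega,\sigma)\ge\mathbf E_\mu v(\omega,\sigma^*)-\varepsilon/4.$$

**Lemma 2.** *(i) If $V$ is mixture-averse and actions are pure, there is a cover with $|Q|$ templates per action, in which one can take $\sigma=\sigma^*$. (ii) For any continuous $V$ and a receiver who can randomize, there is a cover of size $O_\varepsilon(m^{d+2})$.*

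*Proof.* (i) Let $\hat V$ approximate $V$ on $Q$ to within $\theta$. Put $D_q=\{q'\in Q:\hat V(q')\le\hat V(q)+4\theta\}$. Then $V\le V(q)+6\theta$ on $D_q$, and by mixture aversion also on $\operatorname{conv}D_q$. So every $(a,q,D_q)$ is a template.

Let $a$ be optimal at $\mu$, and let $q,q'\in Q$ be nearest to $F_\mu(a)$ and $F_\mu(b)$. Then
$$V(q')\le V(F_\mu(b))+\theta\le V(F_\mu(a))+\theta\le V(q)+2\theta,$$
so $q'\in D_q$. Hence $\mu\in B_{(a,q,D_q)}(\delta)$.

(ii) List all templates in which $\sigma$ has at most $d+2$ actions in its support and has probabilities that are multiples of $1/\lceil(d+2)/\delta\rceil$. Let $\sigma^*$ be optimal at $\mu$. By Carathéodory's theorem, a mixture of at most $d+2$ actions has the same $d$ statistics and the same sender payoff as $\sigma^*$. Rounding its probabilities gives a listed $\sigma$ and changes each of these $d+1$ numbers by at most $\delta$.

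Let $q\in Q$ be nearest to $F_\mu(\sigma^*)$, and let $D$ consist of a net point nearest to $F_\mu(b)$ for each $b$. Every point of $\operatorname{conv}D$ is within $\delta$ of the lottery of some mixed action. Its value is therefore at most $V(F_\mu(\sigma^*))+\theta\le V(q)+2\theta$. Thus $\tau=(\sigma,q,D)$ is a template, and $\mu\in B_\tau(2\delta)$. ∎

Given an obedient scheme, replace each signal by a template that covers its posterior and recommendation. By convexity, the posterior $\mu_\tau$ of the pooled signal $\tau$ lies in $B_\tau(2\delta)$. The payoff falls by at most $\varepsilon/4$. In case (i), no action changes, and Lemma 1 proves Theorem 1(a) with $K=|Q|$.

**Lemma 3.** *Given a cover of size $M$, an $\varepsilon$-solution with at most $M$ signals can be implemented in time polynomial in $M$, $m$, $d$, $|Q|$, $1/\delta$, and the length of the data.*

*Proof.* Put $p_0=\varepsilon/(4M)$ and $n=\lceil8\delta^{-2}p_0^{-2}\ln(12Mmd/\varepsilon)\rceil$. Draw $n-1$ samples and insert the realized state at a uniformly random position $k^*$. This gives a list $\omega_1,\dots,\omega_n$. Without using $k^*$, solve
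$$\max_{x\ge0}\ \frac1n\sum_{k,\tau}x_{k\tau}v(\omega_k,\sigma_\tau)\quad\text{subject to}\quad\sum_\tau x_{k\tau}=1,\qquad\sum_kx_{k\tau}e_{\omega_k}\in\operatorname{cone}B_\tau(3\delta).\tag{2}$$
Here $e_\omega$ is the point mass at $\omega$. Send signal $\tau$ with probability $x_{k^*\tau}$.

This is a linear program of polynomial size that depends only on the records. To write the last constraint, multiply the inequalities defining $B_\tau$ by $\sum_kx_{k\tau}$, and introduce weights on $D$ for each action $b$. The program is feasible, since each $e_{\omega_k}$ is covered by some template.

The list is i.i.d. and independent of $k^*$. The vector of joint probabilities of the states with signal $\tau$ is therefore $\mathbf E[\frac1n\sum_kx_{k\tau}e_{\omega_k}]$. It lies in $\operatorname{cone}B_\tau(3\delta)$, so the scheme is $\varepsilon$-obedient by Lemma 1. Its payoff is the expected value of (2).

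To bound this value, take any obedient scheme and let $\pi$ be its pooled version. Draw $\tau_k\sim\pi(\cdot\mid\omega_k)$ independently for each $k$. Call $\tau$ *heavy* if $\pi(\tau)\ge p_0$. By Hoeffding's inequality, a heavy $\tau$ is drawn fewer than $np_0/2$ times with probability at most $e^{-np_0^2/2}$. For each $b$ and $r$, the sum
$$\sum_k\mathbf 1\{\tau_k=\tau\}\big(\mathbf E_{F(\omega_k,b)}\psi_r-\mathbf E_{F_{\mu_\tau}(b)}\psi_r\big)$$
has independent mean-zero terms in $[-1,1]$. It exceeds $\delta np_0/2$ in absolute value with probability at most $2e^{-n\delta^2p_0^2/8}$. Hence, with probability at least $1-\varepsilon/4$, the empirical distribution of the states assigned to each heavy $\tau$ lies in $B_\tau(3\delta)$.

On this event, keep the heavy assignments and assign every other $\omega_k$ to a template covering $e_{\omega_k}$. The result is feasible for (2), because convex cones are closed under addition. The templates that are not heavy have total probability at most $\varepsilon/4$. Pooling, these templates, and the exceptional event thus cost at most $3\varepsilon/4$ in all. ∎

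For fixed $\varepsilon$, the net and the admissible pairs $(q,D)$ form a fixed table. Lemmas 2 and 3 then give Theorems 1(b) and 3.

In the Hölder case of Theorem 1, $d$ is fixed and $1/\delta$ is polynomial in $1/\varepsilon$. By Carathéodory's theorem, the lotteries with at most $d+1$ atoms, whose prizes and probabilities lie on sufficiently fine grids, form a net of polynomial size. The cover in Lemma 2(i) is then computable in polynomial time. ∎

### A.3 Proof of Theorem 2

We first extract two tests from the violation of mixture aversion.

**Lemma 4.** *Let $V$ not be mixture-averse. There are a power of two $t\ge2$, numbers $\theta\in(0,1)$ and $\varepsilon\in(0,\frac12)$, a lottery $\bar p$, and affine maps $G:[-1,1]\to\Delta(Z)$ and $T:[-5t,5t]\to\Delta(Z)$ with the following properties, where $\gamma=1-1/t$ and $\eta=\theta/(4t^2)$.*

1. *$V(G(\pm\gamma))\le V(\bar p)$, and $V(T(x))\le V(\bar p)$ for $1\le x\le5t$.*
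2. *$V(G(x))>V(\bar p)+\varepsilon$ for $|x|\le\gamma-\eta$, and $V(T(x))>V(\bar p)+\varepsilon$ for $|x|\le\theta$.*

*If $Z$ is finite or a cube, all the data can be taken rational.*

*Proof.* There is a segment $p_y=(1-y)p_0+yp_1$ and a number $c$ such that $\phi(y)=V(p_y)$ satisfies $\max\{\phi(0),\phi(1)\}<c<\max\phi$. Let $(\alpha,\beta)$ be a component of $\{\phi>c\}$, and let $\beta^*=\sup\{y:\phi(y)>c\}$. Then $0<\alpha<\beta\le\beta^*<1$.

Define $G(x)=p_{y(x)}$, where $y(\cdot)$ is affine with $y(-\gamma)=\alpha$ and $y(\gamma)=\beta$. Choose $t$ large enough that $y(\pm1)\in[0,1]$.

Next choose $\lambda>0$ with $(5t+1)\lambda\le\min\{\beta^*,1-\beta^*\}$, and $y_0\in(\beta^*-\lambda,\beta^*)$ with $\phi(y_0)>c$. Put $T(x)=p_{y_0+\lambda x}$. Choose $\theta$ small enough that $V(T(x))>c$ for $|x|\le\theta$.

The lotteries tested in property 1 have value at most $c$. By compactness, those tested in property 2 have value at least $c+3\kappa$ for some $\kappa\in(0,\frac12)$. Choose $\bar p$ on the segment with value $c+\kappa$, and put $\varepsilon=\kappa$.

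Both properties persist if all values change by less than $\kappa/4$. By uniform continuity, we may therefore replace $\bar p$, $G(\pm1)$, and $T(\pm5t)$ by nearby finitely supported rational lotteries. ∎

In all the instances below, the target action yields $\bar p$ in every state. Note that $\gamma\ge1/2$ and $\eta\le\theta/16$.

**Part (a).** Let $N=m-1$, and let $\omega$ be uniform on $\{-1,1\}^N$. Action $i$ yields $G(\gamma\omega_i)$. By property 1, full disclosure has payoff one.

Suppose the target is $\varepsilon$-optimal at $\mu_s$. Property 2 gives $|\mathbf E_{\mu_s}\omega_i|>1-\eta/\gamma$. So each $\omega_i$ differs from its more likely value with probability less than $\eta\le1/16$. The entropy of $\mu_s$ is thus at most $N/2$ bits.

On the other hand, $\mu_s(\omega)\le2^{-N}/\pi(s)$, so this entropy is at least $N+\log_2\pi(s)$. Hence $\pi(s)\le2^{-N/2}$ for each signal that recommends the target.

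**Part (b).** Let $N=m-3$. Greedy selection and Hoeffding's inequality give a set $W\subseteq\{-1,1\}^N$ with $|W|\ge e^{N/8}$ and pairwise Hamming distances at least $N/4$. States are pairs $(j,w)\in\{1,2\}\times W$. The actions other than the target yield
$$G(\gamma w_i)\ \ (i\le N),\qquad T(2\cdot\mathbf 1\{j=1\}),\qquad T(2\cdot\mathbf 1\{j=2\}).$$
If the prior is uniform on $\{1,2\}\times W$, revealing $w$ has payoff one.

Now take any $J:W\to\{1,2\}$, and let the prior be uniform on $\Omega_J=\{(J(w),w):w\in W\}$. Suppose the target is $\varepsilon$-optimal at some $\mu\in\Delta(\Omega_J)$. As in part (a), there is a sign vector $z$ whose expected distance from $w$ is less than $\eta N$. By property 2, each value of $j$ has probability greater than $\theta/2$.

Conditional on either value of $j$, the expected distance is therefore less than $2\eta N/\theta\le N/8$. So $W$ contains two words with different labels at distance less than $N/4$, a contradiction. This instance is $\varepsilon$-blocked.

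Choose $J$ uniformly at random. Then $n$ samples from the two priors can be coupled to agree unless some word repeats, which has probability at most $n^2/(2|W|)$. Distinguishing the two cases therefore needs $n=\Omega(e^{N/16})$.

Finally, run an algorithm that implements $\varepsilon$-solutions on one additional sample. It recommends the target with probability at least $1/2$ in the first case and never in the second, so it obeys the same bound.

**Part (c).** Let $\Psi$ be a 3-CNF formula on sign variables $x_1,\dots,x_n$, with three distinct variables in each clause. Substitute $x_i=z_{i1}\cdots z_{it}$. Each clause becomes a conjunction of at most $2^{3t}$ clauses, each with $3t$ literals. The resulting formula $\Psi_t$ is satisfiable if and only if $\Psi$ is.

If $x$ satisfies $\Psi$, a *random sharing* of $x$ is a uniformly random sign matrix $z$ with row products $x$. It satisfies $\Psi_t$. Any set of its entries that omits at least one entry from each row consists of independent uniform signs.

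A state is an $n\times t$ matrix $\omega$ in which one column $h$ is zero and all other entries are $\pm1$. The prior is uniform, so it is generated by $\log_2t+n(t-1)$ fair bits. For each entry there is an action yielding $G(\omega_{ij})$. For each clause of $\Psi_t$, with literals $\sigma_\ell z_{i_\ell j_\ell}$, there is an action yielding $T(g(\omega))$, where
$$g(\omega)=\sum_{\ell=1}^{3t}\frac{1+\sigma_\ell\,\omega_{i_\ell j_\ell}/\gamma}{2}\in[-5t,5t].$$

Suppose $x$ satisfies $\Psi$. Let the signal $z$ be a random sharing of $x$, and let $\omega$ be $z$ with an independent uniformly chosen column set to zero. Then $\omega$ has the prior distribution, so this is a scheme. Given $z$, we have $\mathbf E\,\omega_{ij}=\gamma z_{ij}$, and $\mathbf E\,g$ is the number of true literals in the clause, which lies in $[1,3t]$. By property 1, the instance is fully persuadable.

Conversely, suppose the target is $\varepsilon$-optimal at $\mu$. For all $i$ and $j$,
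$$\gamma-\eta<|\mathbf E_\mu\omega_{ij}|\le1-\mu(h=j).$$
Hence $\mu(h=j)<1/t+\eta$ for all $j$. These probabilities sum to one, so $\mu(h=j)>1/t-t\eta$, and therefore $|\mathbf E_\mu\omega_{ij}|<\gamma+t\eta$.

Let $z_{ij}$ be the sign of $\mathbf E_\mu\omega_{ij}$. For each clause, $\mathbf E_\mu g$ differs from the number of literals true under $z$ by at most $3t^2\eta<\theta$. By property 2, that number cannot be zero. So $z$ satisfies $\Psi_t$.

Thus unsatisfiable formulas give $\varepsilon$-blocked instances. Running an algorithm for $\varepsilon$-solutions on a random state would decide satisfiability with one-sided error. ∎

## Appendix B. Proofs from Section 4

Identify $\Delta(Z)$ with a full-dimensional simplex $C\subset\mathbb R^d$, where $d=|Z|-1\ge1$. A set is *semilinear* if it is a finite Boolean combination of halfspaces. We use the following standard facts (Bochnak, Coste, and Roy 1998).

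- First-order definitions preserve semialgebraicity. A nonempty semialgebraic set defined over $\mathbb Q$ contains a point with real algebraic coordinates.
- Semialgebraic sets have finitely many connected components, and the dimension of a set with fibers of constant dimension is the sum of the dimensions of its base and a fiber. A closed semialgebraic set of codimension at least two does not disconnect a connected open set.
- A semialgebraic function is analytic outside a closed semialgebraic set of lower dimension.
- A semialgebraic function of $u>0$ that tends to zero as $u\downarrow0$ is $O(u^\kappa)$ for some $\kappa>0$.

### B.1 Proof of Theorem 4(a)

For $P\subseteq\mathbb R^d\times\mathbb R^d$, write $P[p]=\{q:(p,q)\in P\}$.

**Lemma 5.** *If $V$ is mixture-averse and polyhedral, there are polytopes $R_1,\dots,R_K\subseteq R$ such that every $p\in C$ satisfies $R[p]=R_j[p]$ for some $j$.*

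*Proof.* Write $R$ as a finite union of polytopes $T_i$. Let $\mathcal H$ consist of their defining closed halfspaces and the opposite closed halfspaces.

By mixture aversion, $R[p]$ is convex. It is a finite union of the polytopes $T_i[p]$, so it is a polytope, and those $T_i[p]$ of top dimension cover it. Its affine hull is that of any one of them, and each of its facets contains a facet of one of them. Hence $R[p]=P[p]$ for some intersection $P$ of members of $\mathcal H$.

For each of the finitely many such $P$, the set $\{p\in C:P[p]\subseteq R[p]\}$ is semilinear, by Fourier–Motzkin elimination. Write it as a finite union of convex sets $D$ defined by weak and strict linear inequalities. The closures of the sets $P\cap(D\times\mathbb R^d)$ are polytopes contained in the closed set $R$, and they have the required property. ∎

By Lemma 5, the set of beliefs at which $a$ is optimal is the union of the $K$ polytopes
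$$\mathcal P_{a,j}=\{\mu:(F_\mu(a),F_\mu(b))\in R_j\text{ for all }b\in A\}.$$
Signals that recommend $a$ and have posteriors in the same $\mathcal P_{a,j}$ can be pooled. The sender's problem is therefore the linear program
$$\max\sum_{a,j,\omega}t_{a,j}(\omega)v(\omega,a)\quad\text{subject to}\quad\sum_{a,j}t_{a,j}=\mu^*,\qquad t_{a,j}\in\operatorname{cone}\mathcal P_{a,j}.$$

The conclusion of Lemma 5 is a first-order condition on the vertices of the $R_j$, so these can be taken algebraic. The coefficients then lie in a fixed number field. Linear programs over a fixed real number field are solvable in polynomial time (Adler and Beling 1994). ∎

### B.2 Curvature

Put $\Phi(p,q)=V(p)-V(q)$. Call an interior point $(p_0,q_0)$ of $C^2$ *curved* if:

- $V$ is $C^3$ near $p_0$ and $q_0$, with nonzero gradients there;
- $\Phi(p_0,q_0)=0$; and
- some vector $\xi$ satisfies $\nabla\Phi\cdot\xi=0$ and $\nabla^2\Phi(\xi,\xi)>0$ at $(p_0,q_0)$.

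**Lemma 6.** *A mixture-averse semialgebraic $V$ with no curved point is polyhedral.*

*Proof.* Partition $C$ into three semialgebraic parts: an open set $O$ on which $V$ is analytic with nonzero gradient, finitely many open sets on which $V$ is constant, and a set $B$ of dimension less than $d$. Let $E$ consist of those constants and $\min V$. For $c\notin E$, the set $\{V=c\}$ has dimension less than $d$.

Let $S=\{\Phi=0\}$. Then $S_0=S\cap(O\times O)$ is a smooth hypersurface. Exchanging $p$ and $q$ changes the sign of $\Phi$. Since no point is curved, the Hessian of $\Phi$ must vanish on every tangent space of $S_0$. The unit normal is then locally constant, so $S_0$ lies in finitely many hyperplanes. Its normal at $(q,q)$ is $(\nabla V(q),-\nabla V(q))$, so the unit gradient of $V$ takes values in a finite set $\mathcal U$ on $O$.

*Step 1: indifference classes are semilinear.* For all but finitely many values $c$ of $V$, we have $c\notin E$ and $\dim(B\cap\{V=c\})\le d-2$. For such $c$, the set $L_c=\{V\le c\}$ is a convex body. At a dense set of its boundary points inside $\operatorname{int}C$, it has a supporting halfspace with normal in $\mathcal U$.

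Every point of $C\setminus L_c$ sees a relatively open piece of this boundary, and is therefore excluded by one of these halfspaces. Thus
$$L_c=\{q\in C:u\cdot q\le h_u(c)\text{ for all }u\in\mathcal U\},\qquad h_u(c)=\max_{q\in L_c}u\cdot q.$$
Each $h_u$ is nondecreasing. Taking monotone limits shows that $\{V\le c\}$ and $\{V<c\}$ are semilinear for every $c$. Hence so is $\{V=c\}$.

*Step 2: the closure of $\{\Phi>0\}$ is a finite union of polytopes.* The set $S$ consists of $S_0$, the blocks $\{V=c\}^2$ for $c\in E$, and a remainder. In the remainder, one coordinate lies in $B$ and the other in a class of dimension less than $d$. So the remainder has dimension at most $2d-2$.

Form the arrangement of the hyperplanes that contain $S_0$, bound $C^2$, or define the blocks. An open cell inside $C^2$ either lies in a block or meets $S$ in codimension at least two. In the latter case its complement of $S$ is connected, so $\Phi$ has constant sign there. The closure of $\{\Phi>0\}$ is therefore a union of closed cells.

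*Step 3: conclusion.* Suppose $V(p)=V(q)=c\notin E$. Then $L_c$ is a convex body in which $\{V<c\}$ is dense, so $(p,q)$ lies in the closure of $\{\Phi>0\}$. Hence $R$ is the union of this closure and the blocks. The blocks are compact and semilinear, so $V$ is polyhedral. ∎

**Lemma 7.** *Suppose $(p_0,q_0)$ is curved. For $H\ge1$, one can compute, in time polynomial in $\log H$, a rational affine map $\Lambda:[-H,H]^2\to C^2$ such that*
$$x^2-y\ge\tfrac12\ \Longrightarrow\ \Lambda(x,y)\in R\ \Longrightarrow\ x^2-y\ge-\tfrac14.\tag{3}$$
*Moreover, there are a fixed ball in $C$ and a fixed rational vector $e$ such that $V$ is strictly increasing along $e$ on the ball, and the first component of $\Lambda$ takes values in the concentric ball of half the radius.*

*Proof.* Scale $\xi$ so that $\nabla^2\Phi(\xi,\xi)=2$, and choose $\nu$ with $\nabla\Phi\cdot\nu=1$. The conditions on $z_0=(p_0,q_0)$, $\xi$, and $\nu$ are first-order over $\mathbb Q$, so we may assume that these vectors are algebraic. For small $hH$, Taylor's theorem gives
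$$\Phi(z_0+hx\,\xi-h^2y\,\nu)=h^2(x^2-y)+O(h^3H^3).$$
Replace $z_0$, $h\xi$, and $h^2\nu$ by rational vectors within distance $h^3$. This adds an error of $O(h^3H)$. If $h$ is a sufficiently small constant multiple of $H^{-3}$, the total error is at most $h^2/4$, which proves (3).

For the last claim, choose a rational $e$ with $\nabla V(p_0)\cdot e>0$ and a small ball around $p_0$. ∎

### B.3 A Listed Encoding of Satisfiability

Take the formula $\Psi_3$ from Appendix A.3, and regard its $N=3n$ variables as bits in $\{0,1\}$. Each clause has nine literals. Under a random sharing, any two bits are independent and uniform.

Let $M=\binom N2$. The states are the tuples $(i,j,s,s')$ with $i<j\le N$ and $s,s'\in\{0,1\}$, and the prior is uniform. For each $i$, fix one pair containing $i$. Let $x_i(\omega)=M$ if $\omega$ belongs to that pair and gives bit $i$ the value one, and let $x_i(\omega)=0$ otherwise.

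For a belief $\mu$, write $x_i=\mathbf E_\mu x_i(\omega)$, $y_{ii}=x_i$, and $y_{ij}=y_{ji}=M\mu(i,j,1,1)$. Consider the following conditions.

> **(L)** For every $i<j$, the vector $M\mu(i,j,\cdot,\cdot)$ is a distribution on $\{0,1\}^2$ with means $(x_i,x_j)$. In every clause, the literals $x_i$ or $1-x_i$ sum to at least one.

These are polynomially many inequalities of the form $\mathbf E_\mu\ell\le0$, with rational $\ell$. They have two properties.

1. For a satisfying assignment $z$, let $\mu^z$ put mass $1/M$ on each $(i,j,z_i,z_j)$. Then $\mu^z$ satisfies (L), and its average over a random sharing is the prior.
2. If $\mu$ satisfies (L) and every $x_i$ is at distance less than $1/9$ from $\{0,1\}$, rounding gives a satisfying assignment.

For NP-hardness it thus suffices to construct actions for which the target is optimal at each $\mu^z$ in property 1, and only at beliefs as in property 2.

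### B.4 Proof of Theorem 4(b)

By Lemma 6 there is a curved point, so Lemma 7 applies.

**Signals.** Let the state $i$ be uniform on $\{1,\dots,n\}$. Let the lotteries of the target and of the other action be the two components of $\Lambda(2i,4i^2-\frac12)$, with $H=4n^2$. At belief $\mu$, the quantity $x^2-y$ equals $\frac12-4\operatorname{Var}_\mu(i)$.

By (3), full disclosure has payoff one, and the target is optimal only if $\operatorname{Var}_\mu(i)\le3/16$. A distribution on the integers with no atom greater than $1/2$ has variance at least $1/4$. So each signal recommending the target puts posterior mass greater than $1/2$ on one state. Its probability is therefore less than $2/n$.

**Hardness.** In the encoding above, put
$$X=\sum_i5^ix_i,\qquad Y=\sum_{i,j}5^{i+j}y_{ij}.$$
These are the expectations of functions $X(\omega)$ and $Y(\omega)$ of size $2^{O(N)}$. Apply Lemma 7 with $H=2^{O(N)}$. Let the lotteries of the target and of one other action be the components of $\Lambda(X(\omega),Y(\omega)-\frac12)$.

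For each inequality $\mathbf E_\mu\ell\le0$ in (L), add an action yielding $F(\omega,a^*)+\lambda\ell(\omega)e$. Here $\lambda>0$ is small enough to keep these lotteries in the ball of Lemma 7. The target is weakly better than this action exactly when $\mathbf E_\mu\ell\le0$.

At $\mu^z$ we have $Y=X^2$, so the target is optimal by (3). Conversely, if the target is optimal at $\mu$, then (L) holds and $Y-X^2\le3/4$.

Under (L), $c_{ij}=y_{ij}-x_ix_j$ is the covariance of two bits. It equals $c_{ii}$ times a difference of conditional probabilities, so $|c_{ij}|\le c_{ii}=x_i(1-x_i)$. Therefore
$$Y-X^2=\sum_{i,j}5^{i+j}c_{ij}\ \ge\ \sum_i25^ic_{ii}\Big(1-2\sum_{k\ge1}5^{-k}\Big)=\frac12\sum_i25^ic_{ii}.$$
Thus $x_i(1-x_i)\le3/50<8/81$ for every $i$, so each $x_i$ is at distance less than $1/9$ from $\{0,1\}$. ∎

### B.5 Proof of Theorem 4(c)

There is a segment in $\operatorname{int}C$ on which $V$ exceeds its values at both endpoints. This remains true under small perturbations. Since there are no thick classes, the open set $O$ on which $V$ is analytic with nonzero gradient can be chosen with a complement of dimension less than $d$.

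On each of the finitely many components of $O$, the directions $w$ with $\nabla V\cdot w\equiv0$ form a proper subspace. Perturb the direction of the segment to a rational $w$ outside these subspaces. Then $(C\setminus O)\cup\{p\in O:\nabla V(p)\cdot w=0\}$ has dimension less than $d$, so a generic line parallel to $w$ meets it in a finite set.

We obtain a rational segment $p_y$, $y\in[0,1]$, on which $\phi(y)=V(p_y)$ is piecewise strictly monotone and has an interior maximizer $y^*$. Fix $r>0$ with $[y^*-r,y^*+r]\subset[0,1]$ such that $\phi$ is strictly increasing on $[y^*-r,y^*]$ and strictly decreasing on $[y^*,y^*+r]$.

For $\alpha<y^*$ close to $y^*$, let $\beta_0\in(y^*,y^*+r)$ satisfy $\phi(\beta_0)=\phi(\alpha)$. Then $\beta_0-\alpha=O((y^*-\alpha)^\kappa)$ for some $\kappa>0$. Values of $\phi$ can be compared by a fixed quantifier-free formula. So bisection finds, in polynomial time, rationals $\alpha\in(y^*-r/2,y^*)$ and $\beta$ with
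$$y^*-\alpha\ge M^{-O(1)},\qquad\beta_0-\alpha\le\frac r{2M},\qquad\beta_0\le\beta\le\beta_0+\frac{\beta_0-\alpha}{20}.$$

Let the target always yield $p_\alpha$. For each inequality in (L), add an action yielding $p_{\alpha+\lambda\ell(\omega)}$, with $\lambda>0$ small enough that the index stays in $[y^*-r,y^*]$. These actions enforce exactly (L). For each bit $i$, add an action yielding $p_{\alpha+(\beta-\alpha)x_i(\omega)}$. Its index lies in $[\alpha,y^*+r]$.

The target is weakly better than this last action when $x_i\in\{0,1\}$. It is strictly worse when $0<x_i<20/21$, since then $\alpha+(\beta-\alpha)x_i\in(\alpha,\beta_0)$. So the target is optimal at every $\mu^z$, and only at beliefs that satisfy (L) with each $x_i$ within $1/21$ of $\{0,1\}$. By Appendix B.3, the problem is NP-hard. ∎
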